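# Sharp error bounds for the Elo rating system, with and without capping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olesker-Taylor and Zanetti proved that time-averaged, capped Elo ratings have squared error $O(\eta/\lambda+\log^2 n/(\lambda^2t))$. Here $\eta$ is the step size, $\lambda$ the spectral gap of the schedule and $t$ the number of games. We prove the root-mean-square bound $\sqrt{\operatorname{tr}H^+/t}+O(\eta/\sqrt\lambda)$, where $H$ is the Fisher information, together with a high-probability version. The first term is exactly the Cramér–Rao bound, and the second is attained on a path. The bound holds for capped Elo when the cap exceeds the skills by a fixed margin. It also holds for uncapped Elo if the final output is clipped. We further prove entrywise bounds and answer the question of whether uncapped ratings stay bounded. For polylogarithmically small $\eta$, they do on expanders, but on a path they can reach order $\eta n$.

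## 1. Setting and known results

There are $n\ge2$ players with skills
$$\rho\in\Omega=\Big\{x\in[-M,M]^n:\sum_i x_i=0\Big\}.$$
Let $q$ be a probability distribution on pairs of players, with connected support. Orient each pair $e=(i,j)$ arbitrarily and put $b_e=\mathbf e_i-\mathbf e_j$. Let $\sigma(x)=1/(1+e^{-x})$.

The games $(e_s,S_s)_{s\ge1}$ are i.i.d. The pair $e_s$ has law $q$. Given $e_s$, the score $S_s$ is Bernoulli with mean $\sigma(b_s^\top\rho)$, where $b_s=b_{e_s}$. For $0<\eta\le1/4$, **free Elo** is the process
$$X_0=0,\qquad X_s=X_{s-1}+\eta\big(S_s-\sigma(b_s^\top X_{s-1})\big)b_s .$$
**Capped Elo** follows each step by the Euclidean projection onto $\Omega$.

For any sequence $(Y_s)$ write $\bar Y=\frac1t\sum_{s=T}^{T+t-1}Y_s$, and put $A=\bar X$. The Euclidean norm is $|\cdot|$ and the maximum norm is $|\cdot|_\infty$. Define
$$L=\sum_e q_eb_eb_e^\top,\qquad w_e=\sigma'(b_e^\top\rho),\qquad H=\sum_e q_ew_eb_eb_e^\top .$$
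Let $\lambda$ be the second smallest eigenvalue of $L$. Since $\operatorname{tr}L=2$, we have $\lambda\le4/n$. The matrix $H$ is the Fisher information of one game. With $H^+$ its pseudoinverse, $\operatorname{tr}H^+/t$ is the Cramér–Rao bound for $t$ games.

**Elo.** The main theorem of Olesker-Taylor and Zanetti [1] concerns capped Elo. Suppose that $\lambda,\eta,1/t\ge n^{-O(1)}$ and $T,t\gtrsim e^{2M}\log n/(\eta\lambda)$. Then, with high probability,
$$|A-\rho|^2\lesssim e^{4M}\Big(\frac{\eta}{\lambda}+\frac{\log^2n}{\lambda^2t}\Big).\tag{1}$$
They leave open the removal of the cap, the control of the maximal rating, and $\ell_\infty$ bounds. They also suggest heuristically that $\eta\ll1/\log n$ should keep the maximal rating bounded.

Cortez and Tossounian [2] treat free Elo on the complete graph. They prove geometric ergodicity and a mean absolute error $O(\sqrt\eta)$ per player in equilibrium. Zanetti [3] extends the curvature method of [1] to changing skills. I know of no earlier bound for Elo on general schedules that improves the orders $\eta/\lambda$ and $1/(\lambda^2t)$ in (1).

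**Stochastic gradient descent.** Bach's analysis of logistic regression [4] covers free Elo with $\eta\asymp t^{-1/2}$. It gives $1/(\lambda^2t)$ times a polynomial in $|\rho|$. For unconstrained strongly convex problems, bounds with an efficient leading term and an $O(\eta)$ bias are known [5, 6], with constants depending on the conditioning. These do not apply directly, since free Elo is not strongly convex and capped Elo is constrained. Moreover, the dependence on $\lambda$ is the main issue here.

**Offline estimators.** Their optimal errors are governed by the Laplacian pseudoinverse and by effective resistances [7, 8]. Yang and Ma [9] give entrywise bounds for offline estimators that depend on the graph only through its spectral gap.

## 2. New results

Constants $c,C>0$ depend only on $M$ and, for capped Elo, on the margin $\gamma$ below. They never depend on $n,q,\eta,T$ or $t$.

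**Theorem 1.** Consider either of the following estimators.

- (a) Capped Elo, with $|\rho|_\infty\le M-\gamma$ for some $\gamma\in(0,1]$, and $\hat\rho=A$.
- (b) Free Elo, with $T\le t$, and $\hat\rho$ obtained by clipping each coordinate of $A$ to $[-M,M]$.

Suppose that $T\ge C\log(1/\eta)/(\eta\lambda)$ and $t\ge1/(\eta\lambda)$. Then
$$\big(\mathbb E|\hat\rho-\rho|^2\big)^{1/2}\le\sqrt{\frac{\operatorname{tr}H^+}{t}}+\frac{C\eta}{\sqrt\lambda}.\tag{2}$$
Moreover, for every $u\ge2$, with probability at least $1-e^{-u}$,
$$|\hat\rho-\rho|^2\le C\Big(\frac{\operatorname{tr}H^++u/\lambda}{t}+\frac{u^2\eta^2}{\lambda}\Big).\tag{3}$$

Both terms of (1) improve. The term $\eta/\lambda$ becomes $\eta^2/\lambda$. The factor $\log^2n/\lambda^2$ becomes $\operatorname{tr}H^+$, which satisfies $\operatorname{tr}H^+\lesssim n/\lambda\lesssim1/\lambda^2$.

To see the effect, take a budget of $N$ games with $m=\lambda N$ large. Put $T=\lceil\varepsilon N\rceil$, $t=N-T$ and $\eta=C\log m/(\varepsilon m)$.

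- If $\lambda\asymp1/n$, as on an expander, then $\operatorname{tr}H^+\asymp n^2$. The choice $\varepsilon=m^{-1/4}$ gives $\mathbb E|\hat\rho-\rho|^2\le(1+o(1))\operatorname{tr}H^+/N$. So Elo attains the Cramér–Rao bound as soon as the number of games per player tends to infinity, however slowly.
- On a path, $\lambda\asymp n^{-3}$ and $\operatorname{tr}H^+\asymp n^3$. The choice $\varepsilon=1/3$ gives mean squared error $O(n^3/N+n^9\log^2m/N^2)$, whereas (1) gives $O(n^6\log^2n/N)$.

For the entrywise result, put $d_i=\sum_{e\ni i}q_e$ and $R_{ij}=(\mathbf e_i-\mathbf e_j)^\top L^+(\mathbf e_i-\mathbf e_j)$. Let $\ell$ be the smallest positive number such that
$$\sum_i(d_i+1/n)f_i^2\le\ell^2f^\top Lf\qquad\text{for all }f\perp\mathbf 1.$$
Then $\max\{1/2,1/(n\lambda)\}\le\ell^2\le2\max_id_i/\lambda$. For uniform $q$ on a complete graph or a regular expander, $\ell=O(1)$.

**Theorem 2.** Consider free Elo. Let $N\ge1$, $u\ge\log(nN/\eta)$ and $\Lambda=\min\{n,\ell u\}$. Suppose that $\eta u\Lambda\le c$, and put $T_0=\lceil Cu/(\eta\lambda)\rceil$. With probability at least $1-e^{-u}$, the following hold.

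1. $|X_s|_\infty\le2|\rho|_\infty+1$ for all $s\le N$.
2. $|X_s-\rho|_\infty\le C(\sqrt{\eta u}+\eta u\Lambda)$ for all $T_0\le s\le N$.
3. If $T\ge T_0$ and $t\ge1/(\eta\lambda)$ are fixed in advance with $T+t\le N$, then for all $i,j$,
$$|(A_i-A_j)-(\rho_i-\rho_j)|\le C\big(\sqrt{uR_{ij}/t}+\eta u\Lambda\big).$$

Thus ratings stay bounded for polynomially many games with $\eta$ of order $1/\log^2n$ on regular expanders, and with $\eta$ of order $1/(n\log n)$ for every schedule. The next theorem shows that the latter is optimal up to the logarithm.

**Theorem 3.** Consider free Elo with $q$ uniform on the edges of the path $1,\dots,n$. Let $\eta\le c$ and $T=t\ge(n/\eta)^3$, and put $\Delta_k=\rho_{k+1}-\rho_k$. Then
$$\mathbb E\sum_{k=1}^{n-1}\Big|A_{k+1}-A_k-\Delta_k-\frac\eta2\tanh\frac{\Delta_k}2\Big|\le Cn\eta^{3/2}.\tag{4}$$
In particular, let $6\mid n$ and $\rho=(-1,0,1,-1,0,1,\dots)$. With probability at least $1-C\sqrt\eta$,
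$$|A|_\infty\ge\eta n/200\qquad\text{and}\qquad|A-\rho|^2\ge c\,\eta^2/\lambda.\tag{5}$$

So the heuristic of [1] fails on general graphs. For $\eta=(\log n)^{-10}$, for example, some rating reaches order $n/\log^{10}n$ within polynomially many games.

Theorem 3 also shows that **the second term of (2) is sharp**. In its example take $M=3$, $T=t=\lceil(n/\eta)^3\rceil$ and $\eta n\log(n/\eta)\le c$. By Theorem 2, the free chain stays in $\Omega$ until time $2t$ with probability at least $1-\eta$. On that event both estimators of Theorem 1 equal the free average, so (5) applies to them. Meanwhile $\operatorname{tr}H^+/t\le C\eta^3/\lambda$ is of smaller order.

**Method and credit.** We subtract from Elo a linearised process whose noise is switched off whenever it becomes large. This process is always bounded, and each coordinate is typically $O(\sqrt\eta)$ on every graph. The remainder then solves a dissipative equation driven by an edge forcing of size $O(\eta)$.

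Linearisation is classical in stochastic approximation [10]. The $O(\eta)$ covariance bound for noise dominated by the Hessian appears, for least squares, in [11]. The hyperbolic cosine potential in Section 5 is borrowed from balanced allocations [12], and the subset-sum invariant there is of a kind familiar from the carpool problem [13].

## 3. The linear comparison process

Let $\mathcal F_s$ be generated by the first $s$ games, and let $\mathbb E_s$ be the corresponding conditional expectation. For a random vector write $\|Y\|_p=(\mathbb E|Y|^p)^{1/p}$. For a matrix, $\|\cdot\|$ is the operator norm. Put
$$a=\sigma'(4M+4),\qquad\beta=\min\{\gamma,\sqrt a\},\qquad\kappa=\eta a\lambda/2,$$
with $\gamma=1$ for free Elo. We have $0<\sigma'\le\frac14$, $|\sigma''|\le\frac1{10}$, $|\sigma'''|\le1$ and $aL\preceq H\preceq L/4$.

**Standing assumption.** In Sections 3–6 we fix $p\ge2$ with $p\eta\le\beta$. For Theorems 2 and 3 we take $p=2$, and the assumption follows from their hypotheses. For Theorem 1 we take $p=2$ or $p=u$. If $p\eta>\beta$, the corresponding claim is trivial, because $|\hat\rho-\rho|\le2M\sqrt n\le4M/\sqrt\lambda$.

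Besides the Azuma–Hoeffding inequality, we use three published inequalities.

- **(S)** If $Y,Z$ are random vectors with $\mathbb E[Z\mid Y]=0$, then $\|Y+Z\|_p^2\le\|Y\|_p^2+(p-1)\|Z\|_p^2$. See [14] and [15, Proposition 4.3].
- **(T)** If $G$ is a sum of independent centred random vectors of norm at most $K$, then $\|G\|_p\le C(\|G\|_2+\sqrt{p\|\operatorname{Cov}G\|}+pK)$. This is the moment form of Talagrand's inequality [16, Proposition 3.1].
- **(F)** Consider a real martingale started at $0$, with increments bounded by $K$ and predictable variation at most $v$. It exceeds $C(\sqrt{vx}+Kx)$ in absolute value with probability at most $2e^{-x}$ [17].

We also use two elementary facts. First,
$$0\le Z\le1\quad\Longrightarrow\quad\mathbb Ee^{-Z}\le1-\tfrac12\mathbb EZ\le e^{-\mathbb EZ/2}.\tag{6}$$
Second, for $0\le\alpha\le\frac14$, the matrix $J=I-\eta\alpha b_eb_e^\top$ replaces the two coordinates in $e$ by convex combinations of them, and
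$$|Jv|^2=|v|^2-2\eta\alpha(1-\eta\alpha)(b_e^\top v)^2\le|v|^2-\eta\alpha(b_e^\top v)^2.\tag{7}$$

Let $\xi_s=S_s-\sigma(b_s^\top\rho)$, so that $\operatorname{Cov}(\xi_sb_s)=H$. Let $w_s=w_{e_s}$ and $J_s=I-\eta w_sb_sb_s^\top$. Define $U_0=0$ and
$$h_s=\max_{i\in e_s}|U_{s-1}(i)|,\qquad\chi_s=\mathbf 1\{h_s\le\beta/2\},\qquad U_s=J_sU_{s-1}+\eta\chi_s\xi_sb_s .$$
The discarded noise and the linearisation error are
$$\nu_s=(1-\chi_s)\xi_s,\qquad r_s=\sigma\big(b_s^\top(\rho+U_{s-1})\big)-\sigma(b_s^\top\rho)-w_sb_s^\top U_{s-1}.$$

**Lemma 1.** We always have $U_s\perp\mathbf 1$ and $|U_s|_\infty\le\beta$. Conditionally on the whole schedule $(e_k)_{k\ge1}$,
$$\mathbb P\big(|U_s(i)|>x\mid(e_k)_k\big)\le2e^{-2ax^2/\eta}.\tag{8}$$
Consequently $\|h_s\|_{p'}\le C\sqrt{p'\eta}$ for all $p'\ge1$, also conditionally on $e_s$. Furthermore,
$$|r_s|\le h_s^2/5\le a/5,\qquad|\nu_s|\le Ch_s^2,\qquad\|r_s^2+\nu_s^2\|_p\le Cp^2\eta^2.\tag{9}$$

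*Proof.* Every increment is a multiple of some $b_e$, so $U_s\perp\mathbf 1$. The matrix $J_s$ averages two coordinates. Noise, of size at most $\eta\le\beta/2$, is added only when both are at most $\beta/2$ in absolute value. Hence $|U_s|_\infty\le\beta$.

Put $v_s=\mathbf e_i$ and $v_{k-1}=J_kv_k$ for $k\le s$. These vectors depend only on the schedule, and
$$U_s(i)=\eta\sum_{k=1}^s\chi_k\xi_k\,b_k^\top v_k .$$
Summing (7) gives $\eta a\sum_k(b_k^\top v_k)^2\le1$. Given the schedule, the $\xi_k$ are independent and centred, each lies in an interval of length one, and $\chi_k$ is predictable. Azuma–Hoeffding gives (8).

Finally, (9) follows from $|r_s|\le(b_s^\top U_{s-1})^2/20$ and $1-\chi_s\le4h_s^2/\beta^2$. ∎

The recursion for $U$ can be rewritten as
$$U_s=(I-\eta H)U_{s-1}+\eta\zeta_s,\qquad\zeta_s=\chi_s\xi_sb_s-(w_sb_sb_s^\top-H)U_{s-1}.\tag{10}$$
Both $\zeta_s$ and $D_s=\xi_sb_s-\zeta_s$ are martingale differences. Indeed, they are the conditionally centred versions of $(\chi_s\xi_s-w_sb_s^\top U_{s-1})b_s$ and $(\nu_s+w_sb_s^\top U_{s-1})b_s$. The two scalar factors are bounded by $2$ and by $Ch_s$, respectively. So Lemma 1 gives
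$$|\zeta_s|\le C,\qquad\mathbb E_{s-1}\zeta_s\zeta_s^\top\preceq CH,\qquad\|D_s\|_p\le C\sqrt{p\eta},\qquad\mathbb ED_sD_s^\top\preceq C\eta H.\tag{11}$$

**Lemma 2.** Let $t\ge1/(\eta\lambda)$. Then
$$\|\bar U\|_2\le\sqrt{\frac{\operatorname{tr}H^+}t}+\frac{C\eta}{\sqrt\lambda},\qquad\|\bar U\|_p\le C\sqrt{\frac{\operatorname{tr}H^++p/\lambda}t}+\frac{Cp\eta}{\sqrt\lambda}.$$
Also, for each $i,j$ and $x>0$, we have $|\bar U_i-\bar U_j|\le C(\sqrt{xR_{ij}/t}+x\eta)$ with probability at least $1-2e^{-x}$.

*Proof.* Work on $\mathbf 1^\perp$, where the eigenvalues of $H$ lie in $[a\lambda,\frac12]$. By (10),
$$\bar U=\sum_{k=1}^{T+t-1}B_k\zeta_k,\qquad B_k=\frac\eta t\sum_{s=\max(k,T)}^{T+t-1}(I-\eta H)^{s-k}.$$
Summing geometric series gives $0\preceq B_k\preceq H^+/t$ and $\sum_kB_k\preceq H^+$. Each $B_k$ is a nonincreasing function of $H$. Hence the $B_k$ commute with $H$ and attain their norms on a common eigenvector. It follows that
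$$\sum_kB_kHB_k\preceq\frac{H^+}t,\qquad\sum_k\|B_k\|^2\le\frac C{\lambda^2t}\le\frac{C\eta}\lambda,\qquad\|B_k\|\le\frac C{\lambda t}\le C\eta.\tag{12}$$

Write $\bar U=G-\sum_kB_kD_k$, where $G=\sum_kB_k\xi_kb_k$. By (S), (11) and (12),
$$\Big\|\sum_kB_kD_k\Big\|_p\le\frac{Cp\eta}{\sqrt\lambda}.$$
The summands of $G$ are independent, centred and of norm at most $C\eta$, and $\operatorname{Cov}G\preceq H^+/t$. Taking $p=2$ gives the first bound, and (T) gives the second.

For the last claim, apply (F) to $\sum_k(\mathbf e_i-\mathbf e_j)^\top B_k\zeta_k$. By (11) and (12), its increments are at most $C\eta$ and its predictable variation is at most $CR_{ij}/t$. ∎

**Lemma 3.** Let $Y_s\perp\mathbf 1$ be adapted, with $Y_0$ deterministic. Suppose that
$$|Y_s|^2\le|Y_{s-1}|^2-\eta a(b_s^\top Y_{s-1})^2+F_s,\qquad\|F_s\|_p\le F .$$
Then $\|Y_s\|_p^2\le\big\||Y_s|^2\big\|_p\le e^{-\kappa s}|Y_0|^2+2F/\kappa$.

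*Proof.* Put $Z=\eta a(b_s^\top Y_{s-1})^2/|Y_{s-1}|^2$, with $0/0=0$. Then $0\le pZ\le1$, and $\mathbb E_{s-1}Z\ge2\kappa$ whenever $Y_{s-1}\ne0$. On that event, (6) gives $\mathbb E_{s-1}(1-Z)^p\le e^{-p\kappa}$. Therefore $\big\||Y_s|^2\big\|_p\le e^{-\kappa}\big\||Y_{s-1}|^2\big\|_p+F$. Iterate. ∎

## 4. Proof of Theorem 1

The hypothesis on $T$ ensures that $e^{-\kappa T}\le\eta^2$, and hence
$$e^{-\kappa T}|\rho|^2\le\eta^2M^2n\le C\eta^2/\lambda.\tag{13}$$
In both cases we prove
$$\|\hat\rho-\rho\|_p\le\|\bar U\|_p+Cp\eta/\sqrt\lambda.\tag{14}$$
By Lemma 2, the case $p=2$ gives (2). The case $p=u$ and Markov's inequality give (3).

### 4.1 Capped Elo

Put $Y_s=X_s-\rho-U_s$. Since $\beta\le\gamma$, the point $\rho+U_s$ always lies in $\Omega$. So the projection cannot increase the distance to it.

Write $y=b_s^\top Y_{s-1}$ and $f=\nu_s-r_s$. By the mean value theorem,
$$\sigma(b_s^\top X_{s-1})-\sigma\big(b_s^\top(\rho+U_{s-1})\big)=\alpha y$$
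for some $\alpha\in[a,\frac14]$. Therefore
$$|Y_s|^2\le|Y_{s-1}+\eta(f-\alpha y)b_s|^2=|Y_{s-1}|^2+2\eta y(f-\alpha y)+2\eta^2(f-\alpha y)^2 .$$
Use $2|yf|\le\alpha y^2/2+2f^2/\alpha$ and $2\eta(f-\alpha y)^2\le f^2+\alpha y^2/4$. This gives
$$|Y_s|^2\le|Y_{s-1}|^2-\eta ay^2+C\eta f^2 .$$
By (9), Lemma 3 applies with $F=Cp^2\eta^3$. Together with (13), it yields $\|Y_s\|_p\le Cp\eta/\sqrt\lambda$ for $s\ge T$. Averaging over $s$ proves (14).

### 4.2 Free Elo

The slope of $\sigma$ is no longer bounded below along the trajectory. We therefore separate the effect of the initial condition. Define $V_0=-\rho$ and
$$z_s=b_s^\top(\rho+U_{s-1}+V_{s-1}),\qquad V_s=V_{s-1}-\eta\big[\sigma(z_s)-\sigma\big(b_s^\top(\rho+U_{s-1})\big)\big]b_s .$$
Each step multiplies $V_{s-1}$ by a matrix of the form in (7), so $|V_s|_\infty\le|\rho|_\infty$. Hence $|z_s|\le4M+2$, and the slope $\alpha$ in that matrix is at least $a$. By (7) and Lemma 3,
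$$|V_s|_\infty\le|\rho|_\infty,\qquad|V_s|\le|V_{s-1}|,\qquad\|V_s\|_p^2\le e^{-\kappa s}|\rho|^2.\tag{15}$$

Define $W$ by $X_s=\rho+U_s+V_s+W_s$, and put $y_s=b_s^\top W_{s-1}$. Then $W_0=0$ and
$$W_s=W_{s-1}+\eta(\nu_s-r_s-g_s)b_s,\qquad g_s=\sigma(z_s+y_s)-\sigma(z_s).\tag{16}$$
We can write $g_s=a_sy_s$ with $0<a_s\le\frac14$, and $a_s\ge a$ whenever $|y_s|\le2$. Since $\sigma$ is increasing, $|g_s|\ge a\min\{|y_s|,1\}$.

Introduce
$$\psi(y)=\frac{y^2}{1+|y|},\qquad\mathcal D(x)=\sum_eq_e\,\psi(b_e^\top x).$$
The function $\psi$ is even and convex. It satisfies $\psi(y)\le\min\{y^2,|y|\}\le2\psi(y)$ and $\psi(x+y)\le2\psi(x)+2\psi(y)$.

**Lemma 4.** For every $N$, we have $\big\|\sum_{s<N}\mathcal D(W_s)\big\|_p\le CNp^2\eta^2$.

*Proof.* Drop the index $s$ from $y,g,r,\nu$. By (16),
$$|W_s|^2\le|W_{s-1}|^2+2\eta y(\nu-r-g)+6\eta^2(\nu^2+r^2+g^2).$$
We have $6\eta g^2\le\frac38yg$. We also have $2|yr|\le\frac12yg+2r^2/a$. For $|y|\le1$ this is Young's inequality, and for $|y|>1$ it follows from $|r|\le a/5\le|g|/5$. Since $yg\ge a\psi(y)$,
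$$|W_s|^2\le|W_{s-1}|^2-\eta a\psi(y)+2\eta y\nu+C\eta(r^2+\nu^2).$$

Put
$$Q_s=|W_s|^2+\frac{\eta a}2\sum_{k<s}\mathcal D(W_k),\qquad Z=\frac{\eta a\psi(y)}{Q_{s-1}},$$
with $0/0=0$. Then $0\le pZ\le1$, and
$$0\le Q_s\le Q'+2\eta y\nu+C\eta(r^2+\nu^2),\qquad Q'=Q_{s-1}\big(1+\tfrac12\mathbb E_{s-1}Z-Z\big).$$
By (6),
$$\mathbb E_{s-1}\big(1+\tfrac12\mathbb E_{s-1}Z-Z\big)^p\le e^{p\mathbb E_{s-1}Z/2}\,\mathbb E_{s-1}e^{-pZ}\le1 .$$
So $\|Q'\|_p\le\|Q_{s-1}\|_p$.

Given $\mathcal F_{s-1}$ and $e_s$, the variable $Q'$ is fixed and $y\nu$ is centred. Also $y^2\le2Q_{s-1}$. By (S) and Cauchy–Schwarz,
$$\|Q'+2\eta y\nu\|_p^2\le\|Q_{s-1}\|_p^2+8p\eta^2\|Q_{s-1}\|_p\|\nu^2\|_p\le\big(\|Q_{s-1}\|_p+4p\eta^2\|\nu^2\|_p\big)^2 .$$
Using (9) and $p\eta\le1$, we get $\|Q_s\|_p\le\|Q_{s-1}\|_p+Cp^2\eta^3$. Since $Q_0=0$, the lemma follows. ∎

**Lemma 5.** If $x\perp\mathbf 1$, then $\sum_i\psi(x_i)\le32\,\mathcal D(x)/\lambda$.

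*Proof.* We use the classical device of slicing into level sets. Let $m$ be a median of $x$. Put $z=(x-m)_+$ and $f_k=\min\{(z-k)_+,1\}$ for integers $k\ge0$, coordinatewise.

Each $f_k$ is supported on at most $n/2$ coordinates. By Cauchy–Schwarz, at least half of $|f_k|^2$ then comes from its component in $\mathbf 1^\perp$. So $|f_k|^2\le2f_k^\top Lf_k/\lambda$.

The sum $\sum_kf_k(i)^2$ equals $z_i^2$ if $z_i\le1$, and is at least $z_i-\frac14$ otherwise. In both cases it is at least $\psi(z_i)$.

For an edge $e$, the numbers $|b_e^\top f_k|$ are at most $1$ and sum to $|b_e^\top z|\le|b_e^\top x|$. So their squares sum to at most $2\psi(b_e^\top x)$.

Summing over $k$ gives $\sum_i\psi(z_i)\le4\mathcal D(x)/\lambda$. The same holds for $(m-x)_+$, so $\sum_i\psi(x_i-m)\le8\mathcal D(x)/\lambda$. Since $\sum_ix_i=0$, Jensen's inequality gives $n\psi(m)\le\sum_i\psi(x_i-m)$. Finish with $\psi(x_i)\le2\psi(x_i-m)+2\psi(m)$. ∎

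Since $\rho_i\in[-M,M]$, clipping gives
$$|\hat\rho_i-\rho_i|\le|\bar U_i|+|\bar V_i|+\min\{|\bar W_i|,2M\}.$$
By convexity of $\psi$ and Lemma 5,
$$\sum_i\min\{|\bar W_i|,2M\}^2\le(1+2M)\sum_i\psi(\bar W_i)\le\frac C{\lambda t}\sum_{s<T+t}\mathcal D(W_s).$$
By Lemma 4 and $T\le t$, the right side has $L^p$ norm at most $Cp^2\eta^2/\lambda$. By (13) and (15), $\|\bar V\|_p\le C\eta/\sqrt\lambda$. This proves (14), and with it Theorem 1. ∎

## 5. Proof of Theorem 2

We need a maximum principle for averaging with a small, otherwise arbitrary, forcing.

**Lemma 6.** Let $Y_0=0$ and $Y_s=Y_{s-1}-\eta(\alpha_sb_s^\top Y_{s-1}+\varphi_s)b_s$. Suppose that $\alpha_s\in[a,\frac14]$ and $\varphi_s\in[-\epsilon,\epsilon]$ are $\mathcal F_s$-measurable. Then, for all $s$ and all $x>0$,
$$|Y_s|_\infty\le\frac{n\epsilon}{2a}\qquad\text{and}\qquad\mathbb P\big(|Y_s|_\infty>a^{-3/2}\epsilon\ell x\big)\le3ne^{-x}.$$

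*Proof.* A game between $i$ and $j$ preserves $Y(i)+Y(j)$. It replaces the gap $y=Y(i)-Y(j)$ by
$$(1-2\eta\alpha_s)\,y+2\eta\alpha_s\,y^*,\qquad\text{where }|y^*|=|\varphi_s|/\alpha_s\le\epsilon/a.\tag{17}$$

*The deterministic bound.* Put $F(k)=\frac{\epsilon}{2a}k(n-k)$ and $Y(I)=\sum_{i\in I}Y(i)$. We show by induction that $Y_s(I)\le F(|I|)$ for every set $I$ of players.

Suppose that $i$ gains and $j$ loses in game $s$. Then $y<y^*$ in (17), so $Y_s(i)-Y_s(j)\le\epsilon/a$. Only sets $I$ with $i\in I$ and $j\notin I$ gain. For such a set, of size $k$, the sums over $I\cup\{j\}$ and $I\setminus\{i\}$ do not change. Hence
$$\begin{aligned}2Y_s(I)&=Y_s(I\cup\{j\})+Y_s(I\setminus\{i\})+Y_s(i)-Y_s(j)\\&\le F(k+1)+F(k-1)+\epsilon/a=2F(k).\end{aligned}$$
Since $Y_s\perp\mathbf 1$, sets of size $1$ and $n-1$ give the first bound.

*The tail bound.* Put $\theta=a^{3/2}/(\epsilon\ell)$ and $\omega=\theta\epsilon/(2a)=\sqrt a/(2\ell)\le1$. Let
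$$\Phi_s=\sum_i\big(\cosh(\theta Y_s(i))-1\big),\qquad f_i=\sinh(\theta Y_{s-1}(i)/2),$$
so that $\Phi_{s-1}=2|f|^2$.

Let game $s$ be between $i$ and $j$. Write $\theta Y_{s-1}(i)=v+z$ and $\theta Y_{s-1}(j)=v-z$. Their hyperbolic cosines sum to $2\cosh v\cosh z$. The step fixes $v$, and by (17) it moves $z$ a fraction $2\eta\alpha_s$ of the way to a point of $[-\omega,\omega]$. By convexity and $\cosh\omega-1\le\omega^2$,
$$\Phi_s-\Phi_{s-1}\le\eta\omega^2\cosh v-4\eta a\cosh v\,(\cosh z-1).$$
Now $\cosh v\le1+f_i^2+f_j^2$, and
$$(f_i-f_j)^2=(\cosh v+1)(\cosh z-1)\le2\cosh v\,(\cosh z-1).$$
Averaging over the pair gives
$$\mathbb E_{s-1}\Phi_s-\Phi_{s-1}\le\eta\omega^2\Big(1+\sum_id_if_i^2\Big)-2\eta af^\top Lf.\tag{18}$$

Write $f=\mu\mathbf 1+f^\circ$ with $f^\circ\perp\mathbf 1$. We claim that
$$n\mu^2\le|f^\circ|^2.\tag{19}$$
By symmetry we may assume $\mu=\sinh m$ with $m>0$. For all $x\le m$,
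$$\mu-\sinh x\ge\frac{\mu}{2m}(m-x).$$
For $x\in[-m,0]$ this is immediate, and for the other $x\le m$ it follows from $\sinh x\le\mu x/m$. Apply it to those $x_i=\theta Y_{s-1}(i)/2$ that are at most $m$. Since $\sum_ix_i=0$,
$$\sum_i|f_i^\circ|=2\sum_i(\mu-f_i)_+\ge\frac\mu m\sum_i(m-x_i)_+\ge n\mu .$$
Cauchy–Schwarz now gives (19).

From (19) and $\sum_id_i=2$ we get
$$\sum_id_if_i^2\le2\sum_id_i(f_i^\circ)^2+4\mu^2\le4\ell^2f^\top Lf,\qquad\Phi_{s-1}\le4|f^\circ|^2\le\frac4\lambda f^\top Lf .$$
Since $4\ell^2\omega^2=a$, inequality (18) yields
$$\mathbb E_{s-1}\Phi_s\le(1-\eta a\lambda/4)\Phi_{s-1}+\eta\omega^2 .$$
As $\Phi_0=0$, it follows that $\mathbb E\Phi_s\le4\omega^2/(a\lambda)=1/(\ell^2\lambda)\le n$. Therefore $\mathbb Ee^{\theta|Y_s|_\infty}\le2(n+1)\le3n$, and Markov's inequality finishes the proof. ∎

*Proof of Theorem 2.* Note that $u\ge\log8$ and $\Lambda\ge1$. Put $\delta=\sqrt{2\eta u/a}$. If $c$ is small enough, then $\delta\le\beta/2$.

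Let $Y$ be the process of Lemma 6 with $\epsilon=\delta^2$, $\alpha_s=\max\{a_s,a\}$, and $\varphi_s$ equal to $r_s$ clipped to $[-\epsilon,\epsilon]$. Consider the following events.

- $|U_s|_\infty\le\delta$ for all $s\le N$. By (8), this fails with probability at most $2nNe^{-4u}\le2e^{-3u}$.
- $|Y_s|_\infty\le C\eta u\Lambda$ for all $s\le N$. By Lemma 6 with $x=4u$, this fails with probability at most $3e^{-3u}$.
- $|V_s|\le\eta$ for all $s\ge T_0$. By (15), this fails with probability at most $M^2n\eta^{-2}e^{-\kappa T_0}\le e^{-3u}$.
- For part 3 only: $|\bar U_i-\bar U_j|\le C(\sqrt{uR_{ij}/t}+\eta u)$ for all $i,j$. By Lemma 2 with $x=5u$, this fails with probability at most $2e^{-3u}$.

All of them hold with probability at least $1-8e^{-3u}\ge1-e^{-u}$. Assume that they do, and take $c$ small enough that $C\eta u\Lambda\le\frac12$.

Then $\nu_s=0$ and $\varphi_s=r_s$ for all $s\le N$. If $W_{s-1}=Y_{s-1}$, then $|y_s|\le1$, so $\alpha_s=a_s$, and (16) gives $W_s=Y_s$. By induction,
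$$X_s-\rho=U_s+V_s+Y_s\qquad\text{for all }s\le N.$$
The three assertions follow from the listed bounds and $|V_s|_\infty\le|\rho|_\infty$. ∎

## 6. Proof of Theorem 3

Here $q_e=1/(n-1)$ and $\lambda=2(1-\cos(\pi/n))/(n-1)\asymp n^{-3}$. Fix the edge $e=(k+1,k)$. In this section write
$$z_s=b_e^\top(X_s-\rho)=x_s+v_s,\qquad x_s=b_e^\top U_s,\qquad v_s=b_e^\top(V_s+W_s),$$
and put $g(z)=\sigma(\Delta_k+z)-\sigma(\Delta_k)$.

**Step 1: the net flow through $e$ is small.** Since $\sigma$ is increasing,
$$\mathbb E_{s-1}|X_s-\rho|^2\le|X_{s-1}-\rho|^2+2\eta^2 .$$
So $\mathbb E|X_s-\rho|^2\le M^2n+2\eta^2s\le C\eta^2t$ for $s\le2t$. Hence $\Sigma_s=\sum_{i>k}(X_s(i)-\rho_i)$ satisfies $\mathbb E|\Sigma_s|\le C\eta\sqrt{nt}$.

Only games on $e$ change $\Sigma$. The increment $\Sigma_{s+1}-\Sigma_s$ has conditional mean $-\eta q_eg(z_s)$ and conditional variance at most $\eta^2q_e$. Summing over $T\le s<T+t$ gives
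$$\mathbb E\big|\overline{g(z)}\big|\le\frac{C\eta\sqrt{nt}+\eta\sqrt{q_et}}{\eta q_et}\le\frac{Cn^{3/2}}{\sqrt t}\le C\eta^{3/2}.\tag{20}$$

**Step 2: the time average of $x_s^2$ is close to $\eta$.** Let $m=\lceil\eta t\rceil\le T$. For $s\ge T$ put
$$x_s^\circ=\eta\sum_{j=0}^{m-1}\xi_{s-j}\,b_e^\top(I-\eta H)^jb_{s-j}.$$
Every nonzero eigenvalue $\mu$ of $H$ satisfies
$$\eta^2\mu\sum_{j\ge0}(1-\eta\mu)^{2j}=\frac{\eta}{2-\eta\mu},\qquad(1-\eta\mu)^{2m}\le e^{-c/\eta}\le C\eta.\tag{21}$$
Since $|b_e|^2=2$, this gives $\mathbb E(x_s^\circ)^2=\eta+O(\eta^2)$.

By (10), the difference $x_s-x_s^\circ$ consists of the terms with $m\le j<s$, together with the martingale sum $-\eta\sum_{j<s}b_e^\top(I-\eta H)^jD_{s-j}$. By (11) and (21), each part has second moment $O(\eta^2)$. Cauchy–Schwarz then gives $\mathbb E|x_s^2-(x_s^\circ)^2|\le C\eta^{3/2}$.

The summands of $x_s^\circ$ are independent, centred and bounded by $2\eta$, so $\mathbb E(x_s^\circ)^4\le C\eta^2$. Moreover, $x_s^\circ$ and $x_{s'}^\circ$ are independent when $|s-s'|\ge m$. Thus the time average of $(x_s^\circ)^2$ has variance at most $C\eta^2m/t\le C\eta^3$. Altogether,
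$$\mathbb E\big|\overline{x^2}-\eta\big|\le C\eta^{3/2}.\tag{22}$$

**Step 3: expansion of the flow.** Put $\epsilon_e=\mathbb E\,\overline{\psi(v)}$. On the path, $\mathcal D(V_s)\le4|V_s|^2/(n-1)$. Also $\kappa T\ge c/\eta^2$. So (15) and Lemma 4 give
$$\sum_eq_e\epsilon_e\le2\,\mathbb E\,\overline{\mathcal D(V)}+2\,\mathbb E\,\overline{\mathcal D(W)}\le C\eta^2.\tag{23}$$

Let $\phi(z)=g(z)-w_ez$. Then $|\phi'(z)|\le\min\{|z|,1\}$. Treating $|v|\le1$ and $|v|>1$ separately gives
$$|\phi(x+v)-\phi(x)|\le|x|\sqrt{2\psi(v)}+2\psi(v).$$
Also $|\phi(x)-\frac12\sigma''(\Delta_k)x^2|\le|x|^3$. By (8), $\mathbb Ex_s^2\le C\eta$ and $\mathbb E|x_s|^3\le C\eta^{3/2}$. Combining these facts with (20) and (22), we obtain
$$\mathbb E\Big|w_e\bar z+\frac\eta2\sigma''(\Delta_k)\Big|\le C\big(\eta^{3/2}+\sqrt{\eta\epsilon_e}+\epsilon_e\big).$$
We have $\sigma''(\Delta_k)=-w_e\tanh(\Delta_k/2)$ and $w_e\ge a$. Divide by $w_e$, sum over the edges, and apply Cauchy–Schwarz with (23). This proves (4).

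**Step 4: the example.** The increments $\Delta_k$ repeat the pattern $1,1,-2$. Over any $n/2$ consecutive edges, the $\Delta_k$ sum to zero. Over the same edges, the terms $\frac\eta2\tanh(\Delta_k/2)$ sum to
$$\frac{\eta n}{12}\Big(2\tanh\frac12-\tanh1\Big)>0.013\,\eta n .$$
By Markov's inequality, the sum inside the expectation in (4) is at most $0.003\,\eta n$ with probability at least $1-C\sqrt\eta$. On that event,
$$A_{i+n/2}-A_i\ge\eta n/100\qquad\text{for all }i\le n/2,$$
although $\rho_{i+n/2}=\rho_i$. Hence $|A|_\infty\ge\eta n/200$ and $|A-\rho|^2\ge\eta^2n^3/40000$. This proves (5). ∎

## 7. Scope of the improvement

Theorem 1(a) needs a margin, and its constants are not optimised in $M$. Also, the last term of (3) improves on $\eta/\lambda$ only when $\eta u^2$ is small. The following standard supermartingale argument covers the remaining cases.

**Proposition 4.** Consider capped Elo with any $\rho\in\Omega$. Put $a_0=\sigma'(2M)\ge e^{-2M}/4$ and $\kappa_0=\eta a_0\lambda/2$. For all $T,t\ge1$ and $u>0$, with probability at least $1-e^{-u}$,
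$$|A-\rho|^2\le e^{-\kappa_0T}|\rho|^2+\frac\eta{a_0}\Big(\frac4\lambda+u\Big).$$

*Proof.* Let $Q_s=|X_s-\rho|^2$, $y=b_s^\top(X_{s-1}-\rho)$ and $\theta=a_0/\eta$. Then
$$Q_s\le Q_{s-1}+2\eta y\xi_s-2\eta a_0y^2+2\eta^2 .$$
Also $a_0|y|\le4Me^{-2M}\le1$. Hoeffding's lemma and (6) give
$$\mathbb E_{s-1}e^{\theta(Q_s-Q_{s-1}-2\eta^2)}\le\mathbb E_{s-1}e^{-a_0^2y^2}\le e^{-\theta\kappa_0Q_{s-1}}.$$
By Jensen's inequality,
$$\log\mathbb Ee^{\theta Q_s}\le(1-\kappa_0)\log\mathbb Ee^{\theta Q_{s-1}}+2\theta\eta^2 .$$
So $\log\mathbb Ee^{\theta Q_s}\le\theta(e^{-\kappa_0T}|\rho|^2+2\eta^2/\kappa_0)$ for $s\ge T$. By convexity, the same bound holds with $|A-\rho|^2$ in place of $Q_s$. Apply Markov's inequality. ∎

Under the hypotheses of (1), and with $u=O(\log n)$, Proposition 4 gives $|A-\rho|^2=O(e^{2M}\eta/\lambda)$. So the bounds of this paper are at least as strong as (1) throughout its range, including in their dependence on $M$.
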